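# Amplitude and harmonic content of conductance oscillations in Andreev interferometers

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the zero-temperature, zero-bias conductance $G$ of an Andreev interferometer can depend on the superconducting phase difference $\phi$. The results hold for every time-reversal symmetric sample, whether ballistic, diffusive or localised, and need neither the quasi-classical nor the Andreev approximation. Writing the Andreev reflection probabilities as $1/\cosh^2u_n$, we show that no $u_n$ moves from its zero-phase value by more than $\ln\sec(\phi/2)$. This gives the exact range of $G(\phi)$ for given zero-phase data and implies $\cos^2(\phi/2)\le G(\phi)/G(0)\le\sec^2(\phi/2)$. A spectral representation characterises the attainable line shapes, decides the nature of the zero-phase extremum, excludes a period of $\pi$ and yields optimal bounds on every harmonic. For weak contacts, the quasi-classical formula is shown to hold level by level for any island. In a chaotic island, fluctuations between levels turn its zero at $\phi=\pi$ into a positive local minimum.

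## I. Introduction

Below the energy gap, current passes from a normal metal (N) into a superconductor (S) by Andreev reflection [1]. If the metal touches two superconductors, the reflected holes carry two different phases, and the conductance oscillates with their difference $\phi$. Such interferometers have been studied experimentally [2] and by tunnelling [3], quasi-classical [4,5] and scattering [6] methods; see Ref. [7] for a review. Weak localisation contributes an oscillation of period $\pi$ at high temperature [8], whereas low-temperature calculations give a period of $2\pi$.

Claughton, Raimondi and Lambert (CRL) [9] tested quasi-classical theory against numerical solutions of the Bogoliubov-de Gennes equation. They found broad agreement for small diffusive samples, and similar line shapes for ballistic ones, but also a marked discrepancy at $\phi=\pi$. They pointed out the lack of a general theory for three features of $G(\phi)$: its amplitude, its extremum at zero phase and its harmonics. Other calculations have treated particular regimes, including ballistic structures with giant oscillations [10] and chaotic cavities with many channels [11–13].

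General results exist for the equilibrium properties of Josephson junctions. Van Heck, Mi and Akhmerov [14] showed that zero-energy levels are absent when all the superconducting phases lie inside a half circle. Akhmerov [15] recently factorised the Bogoliubov-de Gennes determinant of an arbitrary time-reversal symmetric junction into channels, and bounded the nonlinearity of its free energy. Neither result constrains the conductance of a normal lead, and we know of no earlier sample-independent theory of its line shape.

In this paper we give such a theory for all three features, within the microscopic model simulated by CRL. Its simplest consequence is that, for $|\phi|<\pi$,

$$\cos^2(\phi/2)\,G(0)\ \le\ G(\phi)\ \le\ \frac{G(0)}{\cos^2(\phi/2)} . \tag{1}$$

This holds for each sample, and hence for any ensemble average. Neither factor can be improved.

Section II recalls the known results that we use. Section III introduces the model and derives the spectral representation. The amplitude is treated in section IV, and the zero-phase extremum and harmonics in section V. In section VI we return to the comparison made by CRL.

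## II. Results from quasi-classical and scattering theory

We measure conductances in units of $2e^2/h$, take $|\phi|<\pi$, and write

$$c=\cos(\phi/2),\qquad s=\sin(\phi/2),\qquad \ell(\phi)=-\ln c .$$

Values at $\phi=\pi$ are defined by continuity.

The interferometer of CRL is an island joined to a normal lead by a tunnel conductance $G_1$, and to each superconductor by a tunnel conductance $G_2$. Circuit theory [4] gives

$$\langle G\rangle=f(G_1,\,2G_2c),\qquad f(x,y)=\frac{x^2y^2}{(x^2+y^2)^{3/2}} . \tag{2}$$

This vanishes at $\phi=\pi$. For $G_2\gg G_1$, CRL instead found a nearly maximal conductance there, with a shallow dip. For $G_1=G_2=0.2$ they found a zero-phase maximum, whereas Eq. (2) has a minimum.

At $\phi=0$, and within the Andreev approximation, the Andreev reflection probabilities are fixed by the normal-state transmission eigenvalues $T_n$ [16]:

$$R_n(0)=\frac{T_n^2}{(2-T_n)^2}=\frac1{\cosh^2u_n(0)},\qquad T_n=\frac1{\cosh^2[u_n(0)/2]} . \tag{3}$$

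For a diffusive conductor of normal-state conductance $G_N\gg1$, the $u_n(0)$ have, to leading order, the uniform density $G_N/2$ on the positive axis [17].

## III. A scattering approach to the phase dependence

Consider a lattice of $L$ sites with the Bogoliubov-de Gennes Hamiltonian

$$\mathcal H=\begin{pmatrix}H&\Delta\\ \Delta^\dagger&-H\end{pmatrix},\qquad \Delta=De^{i\phi\Theta}. \tag{4}$$

Here $H$ is Hermitian, and $D\ge0$ and $\Theta$ are diagonal. On the two superconductors $\Theta=\pm\frac12$. On normal sites $D=0$, and we set $\Theta=\frac12$. Geometry, disorder, barriers and the size of $D$ are arbitrary. Time-reversal symmetry enters through the appearance of the same $H$ in both diagonal blocks. In Ref. [9], $H$ is real.

A normal lead with $N$ open channels contributes a self-energy $-iWW^\dagger$, where $W$ is an $L\times N$ matrix, and a Hermitian part that we absorb in $H$. Put $\mathcal W=W\oplus W$. Up to channel phases, the zero-energy scattering matrix is [18]

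$$S=1-2i\mathcal W^\dagger\Psi,\qquad \Psi=\mathcal G\mathcal W,\qquad \mathcal G=(i\mathcal W\mathcal W^\dagger-\mathcal H)^{-1}. \tag{5}$$

The columns of $\Psi$ are the scattering states. We write the electron-to-hole block of $S$ as $r_{he}=iF$, and denote its singular values by $\sigma_n$. The conductance into the grounded superconductors is [1,16]

$$G=2\,\mathrm{Tr}\,FF^\dagger=2\sum_{n=1}^NR_n,\qquad R_n=\sigma_n^2=\frac{1}{\cosh^{2}u_n}, \tag{6}$$

with $0\le u_1\le\dots\le u_N\le\infty$. The inequalities below do not involve $L$ or the size of $D$. They therefore persist for semi-infinite superconductors and in the Andreev approximation, which are limits of this model.

We discard any vectors annihilated by all of $H$, $D$ and $W^\dagger$, since they are decoupled. Then $\mathcal G$ exists for $|\phi|<\pi$. To see this, let $\tau_x,\tau_z$ be Pauli matrices in electron-hole space, and note that

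$$\{\tau_x,\mathcal H\}=2D\cos(\phi\Theta)\ge2cD .$$

If $(i\mathcal W\mathcal W^\dagger-\mathcal H)\psi=0$, the imaginary part of the expectation value gives $\mathcal W^\dagger\psi=0$, so $\mathcal H\psi=0$. The anticommutator then gives $D\psi=0$. Hence $H\psi=0$ and $\psi=0$.

Next we derive three identities. From Eq. (5), $\mathcal W^\dagger\Psi=(1-S)/2i$ and $\mathcal H\Psi=-\mathcal W(1+S)/2$. For either Pauli matrix $\tau$, substitution gives

$$\Psi^\dagger\{\tau,\mathcal H\}\Psi=\frac{\tau S-S^\dagger\tau}{2i},\qquad \Psi^\dagger[\tau,\mathcal H]\Psi=\frac{\tau-S^\dagger\tau S}{2i}.$$

Introduce the Hermitian matrix

$$Y=\begin{pmatrix}0&i\Delta\\-i\Delta^\dagger&0\end{pmatrix}.$$

It commutes with $D$ and $\Theta$, and satisfies $Y^2=D^2$, $[\tau_z,\mathcal H]=-2iY$ and $\partial_\phi\mathcal H=\Theta Y$. Therefore

$$\Psi^\dagger D\cos(\phi\Theta)\Psi=\frac{\tau_xS-S^\dagger\tau_x}{4i}, \tag{7}$$

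$$\Psi^\dagger Y\Psi=\frac{\tau_z-S^\dagger\tau_zS}{4}, \tag{8}$$

$$S^\dagger\partial_\phi S=-2iQ,\qquad Q=\Psi^\dagger\Theta Y\Psi . \tag{9}$$

Equation (9) uses $\partial_\phi\mathcal G=\mathcal G(\partial_\phi\mathcal H)\mathcal G$ and $S^\dagger\mathcal W^\dagger\mathcal G=\mathcal W^\dagger\mathcal G^\dagger$. The latter follows from $\mathcal G^\dagger-\mathcal G=2i\mathcal G^\dagger\mathcal W\mathcal W^\dagger\mathcal G$.

We also need an explicit formula for $F$. Put $X=H-iWW^\dagger$. The state $(e,h)$ produced by incoming electron amplitudes $v$ obeys $Xe+\Delta h=-Wv$ and $\Delta^\dagger e=X^\dagger h$. Whenever $\Delta$ is invertible, eliminating $e$ gives

$$F=2W^\dagger M^{-1}W,\qquad M=\Delta+X(\Delta^\dagger)^{-1}X^\dagger . \tag{10}$$

One elementary structure will supply all the extremal cases. Attach a side site, with zero energy and pair potential $e^{\pm i\phi/2}$, through a real hopping vector $t$. Its block of $\mathcal H$ is its own inverse, and eliminating it simply adds $e^{\pm i\phi/2}tt^T$ to $\Delta$. Now take a single level of energy $\epsilon$, with $W=\sqrt\gamma$ and two side sites with $t^2=b(1\pm\alpha)/2$, where $|\alpha|\le1$. Its effective pair potential is $b(c+is\alpha)$, so Eq. (10) gives

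$$F=\frac{2\gamma b\,(c-is\alpha)}{\epsilon^2+\gamma^2+b^2(c^2+s^2\alpha^2)} . \tag{11}$$

The general phase dependence is as follows.

*For every sample there are at most $L$ matrices $A_j\ge0$ and real numbers $0<|\lambda_j|\le1$, all independent of $\phi$, such that*

$$F(\phi)=\sum_j\frac{A_j}{c+is\lambda_j}. \tag{12}$$

First suppose that $D>0$, and let $P_\pm$ project on $\Theta=\pm\frac12$. Since $(\Delta^\dagger)^{-1}=D^{-1}e^{i\phi\Theta}$,

$$M=e^{i\phi/2}M_++e^{-i\phi/2}M_-,\qquad M_\pm=DP_\pm+XD^{-1}P_\pm X^\dagger\ge0 .$$

Put $M_0=M_++M_->0$ and $\Lambda=M_0^{-1/2}(M_+-M_-)M_0^{-1/2}$. This matrix is Hermitian, with eigenvalues $\lambda_j\in[-1,1]$ and orthonormal eigenvectors $\chi_j$. Because $M=M_0^{1/2}(c+is\Lambda)M_0^{1/2}$, Eq. (12) follows with

$$A_j=2W^\dagger M_0^{-1/2}\chi_j\chi_j^\dagger M_0^{-1/2}W .$$

For $D\ge0$, replace $D$ by $D+\eta$ and let $\eta\downarrow0$. The matrix $\mathcal G$ converges. The $L$ pairs $(\lambda_j,A_j)$ converge along a subsequence, because $\sum_jA_j=F(0)\le1$. Finally, a nonzero term with $\lambda_j=0$ would give $(F+F^\dagger)/2\ge A_j/c$, which contradicts $\|F\|\le1$ as $\phi\to\pi$. This proves Eq. (12).

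The diagonalisation is the one that Akhmerov [15] applies to the determinant of a closed junction. It also underlies the Bergman-Milton representation for two-component composites [19]. Here it is applied to an open system, where the positivity of the residues $A_j$ is essential.

Define $\mathcal T_j=1-\lambda_j^2$ and $p_{jl}=\mathrm{Tr}(A_jA_l)/\mathrm{Tr}\,F(0)^2$. The $p_{jl}$ are nonnegative and symmetric, and sum to one. Inserting Eq. (12) into Eq. (6) gives

$$\frac{G(\phi)}{G(0)}=\sum_{j,l}\frac{p_{jl}}{(c+is\lambda_j)(c-is\lambda_l)}=\sum_{j,l}p_{jl}\,\frac{1-(1-\lambda_j\lambda_l)s^2}{(1-\mathcal T_js^2)(1-\mathcal T_ls^2)} . \tag{13}$$

As in Ref. [15], the $\mathcal T_j$ play the role of transmission probabilities between the two superconductors.

*There is no further restriction on the line shape. For any finite set of matrices $A_j\ge0$, not all zero, and any $\lambda_j\in[-1,1]$, the function (13) is a limit of $G(\phi)/G(0)$ for samples with real $H$ and $W$.*

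To show this, replace each $A_j$ by the real positive matrix

$$\begin{pmatrix}\mathrm{Re}A_j&-\mathrm{Im}A_j\\ \mathrm{Im}A_j&\mathrm{Re}A_j\end{pmatrix}.$$

This doubles every $\mathrm{Tr}(A_jA_l)$ and leaves the $p_{jl}$ unchanged. After splitting into terms of rank one, we may assume $A_j=w_jw_j^T$ with real $w_j$. For each $j$ take a level with $\epsilon=0$, $b=1$ and $\alpha=\lambda_j$, and let the corresponding row of $W$ be $\eta w_j^T$. Equation (10) then gives

$$F=2\eta^2\sum_j\frac{A_j}{c+is\lambda_j}+O(\eta^6),$$

and the claim follows as $\eta\to0$.

## IV. Exact results for the amplitude of oscillation

Equation (12) describes shapes. Unitarity ties the size of the oscillation to the zero-phase reflection probabilities, and leads to our main result.

*For every sample, every $n$ and $0\le\phi'\le\phi<\pi$,*

$$|u_n(\phi)-u_n(\phi')|\le\ell(\phi)-\ell(\phi'). \tag{14}$$

*A channel with $u_n=\infty$ at one phase has $u_n=\infty$ at all phases.*

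For the proof, put

$$Z=S^\dagger\tau_zS,\qquad B=\tfrac12(\tau_z-Z),\qquad C=\tfrac12(\tau_z+Z).$$

Since $\tau_z^2=Z^2=1$, the Hermitian matrices $B$ and $C$ anticommute, and $B^2+C^2=1$. Unitarity gives $B^2=r_{he}^\dagger r_{he}\oplus r_{eh}^\dagger r_{eh}$, and shows that these two blocks have the same spectrum. The moduli of the eigenvalues of $B$ are therefore the $\sigma_n$, each occurring twice. As $B$ is Hermitian and analytic in $\phi$, its eigenvalues and eigenvectors can be chosen analytic [20].

Follow one branch $B\xi=\sigma\xi$, with $\|\xi\|=1$, at a phase where $0<\sigma<1$. Negative branches are treated in the same way. The unit vector $\bar\xi=C\xi/\sqrt{1-\sigma^2}$ obeys $B\bar\xi=-\sigma\bar\xi$.

By Eq. (9), $\partial_\phi B=i[Z,Q]=i[C-B,Q]$. The commutator with $B$ has zero expectation value in $\xi$. Hence, writing $\psi=\Psi\xi$ and $\bar\psi=\Psi\bar\xi$,

$$|\partial_\phi\sigma|\le2\sqrt{1-\sigma^2}\;\big|\bar\psi^\dagger\Theta Y\psi\big| . \tag{15}$$

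We first bound the weight of these two states on the superconductors,

$$\nu=\psi^\dagger D\psi+\bar\psi^\dagger D\bar\psi .$$

The plane spanned by $\xi$ and $\bar\xi$ is invariant under $\tau_z=B+C$, which is traceless on it. It therefore has an orthonormal basis $(v,0)$, $(0,v')$, consisting of one electron and one hole vector. Since $B^2=\sigma^2$ on the plane, $\|r_{he}v\|=\|r_{eh}v'\|=\sigma$. Taking the trace of Eq. (7) over the plane yields

$$c\,\nu\le\tfrac12\,\mathrm{Im}\big(v^\dagger r_{he}v+v'^\dagger r_{eh}v'\big)\le\sigma . \tag{16}$$

Next, Eq. (8) reads $\Psi^\dagger Y\Psi=B/2$, so that $\psi^\dagger Y\psi=-\bar\psi^\dagger Y\bar\psi=\sigma/2$. The matrices $Y_\pm=(D\pm Y)/2$ are nonnegative and commute with $\Theta$. They satisfy

$$\psi^\dagger Y_+\psi+\bar\psi^\dagger Y_-\bar\psi=\frac{\nu+\sigma}2,\qquad \bar\psi^\dagger Y_+\bar\psi+\psi^\dagger Y_-\psi=\frac{\nu-\sigma}2 .$$

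Using $Y=Y_+-Y_-$, $\|\Theta\|\le\frac12$ and the Cauchy-Schwarz inequality twice, we find

$$\big|\bar\psi^\dagger\Theta Y\psi\big|\le\frac12\sum_\pm\sqrt{(\bar\psi^\dagger Y_\pm\bar\psi)(\psi^\dagger Y_\pm\psi)}\le\frac14\sqrt{\nu^2-\sigma^2}. \tag{17}$$

Equations (15)–(17) combine to give

$$|\partial_\phi\sigma|\le\tfrac12\,\sigma\sqrt{1-\sigma^2}\;|\tan(\phi/2)| . \tag{18}$$

With $\sigma=1/\cosh u$, this is $|\partial_\phi u|\le|\partial_\phi\ell|$.

In particular, a branch that is nonzero somewhere cannot reach zero. By analyticity, a branch equals one either identically or at isolated points, and $u$ is continuous at such points. Integration therefore gives Eq. (14) for each branch, and sorting the branches preserves the bound. This completes the proof.

The argument used only $\|\Theta\|\le\frac12$. It thus covers any number of superconductors, including phase gradients within them, provided that all phases lie in an arc of length $\phi$.

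Setting $\phi'=0$ gives the range of the conductance:

$$\sum_n\frac2{\cosh^2[u_n(0)+\ell]}\ \le\ G(\phi)\ \le\ \sum_n\frac2{\cosh^2[\max(u_n(0)-\ell,\,0)]} . \tag{19}$$

*For any prescribed $u_n(0)$ and any given $\phi$, every value in this range is attained.*

Indeed, for $\epsilon=0$, Eq. (11) gives $u=\big|\ln\big(b\sqrt{c^2+s^2\alpha^2}/\gamma\big)\big|$. Choose $b/\gamma=e^{\pm u(0)}$ and vary $\alpha$ from 1 to 0. With the two signs, $u(\phi)$ covers the whole interval allowed by Eq. (14). It remains only to place one such level in each channel. Through Eq. (3), Eq. (19) is therefore the optimal estimate of $G(\phi)$ in terms of the normal-state transmission eigenvalues.

Three consequences follow.

(a) Equation (18) implies $|\partial_\phi G|\le G|\tan(\phi/2)|$. Thus on $[0,\pi)$, *$c^2G$ never increases and $G/c^2$ never decreases.* This contains Eq. (1), whose two sides are approached by the level (11) with $\epsilon=\alpha=0$ when $b/\gamma\to0$ or $\infty$. A nonzero characteristic can vanish only at $\phi=\pi$. An enhancement over $G(0)$ by a factor $K>1$ can occur only within a distance $2\arcsin K^{-1/2}$ of $\pi$.

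(b) The Fano factor of the shot noise is $\mathcal F=2\sum_nR_n(1-R_n)/\sum_nR_n$ [21]. Equation (18) and the Cauchy-Schwarz inequality give

$$|\partial_\phi G|\le2|\tan(\phi/2)|\sum_nR_n\sqrt{1-R_n}\le G\,|\tan(\phi/2)|\sqrt{\mathcal F/2}. \tag{20}$$

The phase sensitivity is thus limited by the noise at the same phase.

(c) Averaging Eq. (19) with the diffusive density of section II gives, to leading order in $G_N$ and for any geometry with that density,

$$\frac{2c^2}{1+c^2}\le\frac{\langle G(\phi)\rangle}{G_N}\le1-\ln c . \tag{21}$$

## V. Exact results for the zero-phase extremum and harmonic content

Let a bar denote the average with weights $p_{jl}$. Expanding Eq. (13) to order $s^2$ gives

$$\frac{G''(0)}{G(0)}=\overline{\mathcal T_j}-\frac12+\frac12\,\overline{\lambda_j\lambda_l},\qquad \overline{\lambda_j\lambda_l}=\frac{\mathrm{Tr}\big(\sum_j\lambda_jA_j\big)^2}{\mathrm{Tr}\,F(0)^2}\ge0 . \tag{22}$$

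*The zero-phase extremum is therefore a minimum if $2\overline{\mathcal T_j}+\overline{\lambda_j\lambda_l}>1$, and a maximum if the inequality is reversed.* In particular, it is a minimum whenever the mean transmission between the superconductors exceeds one half. The same criterion applies to $\langle G\rangle$, with each sample weighted by its $G(0)$.

The size of the curvature is limited by Eq. (20):

$$|G''(0)|\le\sum_nR_n(0)\sqrt{1-R_n(0)}\le\tfrac12G(0). \tag{23}$$

The first inequality is an equality for the level with $\epsilon=\alpha=0$, and both signs of $G''(0)$ occur.

We now turn to the harmonics, defined by

$$\langle G(\phi)\rangle=g_0+2\sum_{k\ge1}g_k\cos k\phi .$$

The ensemble is arbitrary and may consist of a single sample.

*Either $\langle G\rangle=g_0+2g_1\cos\phi$, or infinitely many odd harmonics are nonzero. In particular, a non-constant $\langle G\rangle$ never has period $\pi$.*

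For complex $z$ with $|\mathrm{Re}\,z|<\pi$ and $|\lambda|\le1$,

$$\mathrm{Re}\Big[\tfrac{1+\lambda}2e^{iz/2}+\tfrac{1-\lambda}2e^{-iz/2}\Big]\ge\cos(\mathrm{Re}\,z/2)\,e^{-|\mathrm{Im}\,z|/2}.$$

The bracket is the continuation of $c+is\lambda$. Hence the first form of Eq. (13), and its ensemble average, are analytic in this strip, with

$$|\langle G(z)\rangle|\le\frac{\langle G(0)\rangle\,e^{|\mathrm{Im}\,z|}}{\cos^2(\mathrm{Re}\,z/2)} . \tag{24}$$

Suppose that only finitely many odd harmonics occur, and subtract them. The remainder has period $\pi$ and is analytic in a strip of width $2\pi$. It therefore extends to an entire periodic function of at most exponential growth, which must be a trigonometric polynomial. So $\langle G\rangle$ is itself a trigonometric polynomial, and Eq. (24) on the imaginary axis limits its degree to one.

The individual harmonics obey the following bounds.

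*For every $k\ge1$,*

$$-\kappa_k\le(-1)^k\frac{g_k}{g_0}\le1,\qquad \kappa_k=\frac{(k^2+1)(k-1)^{k-1}}{(k+1)^{k+1}}, \tag{25}$$

*and both constants are optimal.* Here $\kappa_1=1/2$, $\kappa_2=5/27$, $\kappa_3=5/32$, and $\kappa_k\to e^{-2}$.

The upper bound follows from $G\ge0$. The lower bound is linear in $G$, so it suffices to prove it for one sample. Put $\rho_j=(1-|\lambda_j|)/(1+|\lambda_j|)$, which lies in $[0,1)$. Expanding each term of Eq. (12) as a geometric series gives

$$F=\sum_\pm\sum_{m\ge0}(-1)^mK_m^\pm e^{\mp i(m+1/2)\phi},\qquad K_m^\pm=\sum_{\pm\lambda_j>0}(1+\rho_j)\rho_j^mA_j .$$

Consequently $g_0=2\sum_{\pm,m}\mathrm{Tr}(K_m^\pm)^2$, and

$$(-1)^kg_k=2\sum_{\pm,m}\mathrm{Tr}\,K_m^\pm K_{m+k}^\pm-2\sum_{m+m'=k-1}\mathrm{Tr}\,K_m^+K_{m'}^- . \tag{26}$$

Let $q=(k-1)/(k+1)$, so that $2\kappa_k=q^{k-1}(1+q^2)$, with the convention $0^0=1$. In the last sum of Eq. (26), use

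$$2\,\mathrm{Tr}\,K_m^+K_{m'}^-\le q^{m'-m}\,\mathrm{Tr}(K_m^+)^2+q^{m-m'}\,\mathrm{Tr}(K_{m'}^-)^2 .$$

Summing the geometric series then gives

$$(-1)^kg_k+\kappa_kg_0\ge\sum_{\lambda_j\lambda_l>0}(1+\rho_j)(1+\rho_l)\,\mathrm{Tr}(A_jA_l)\,J_{jl},$$

$$J_{jl}=\frac{\rho_j^k+\rho_l^k+2\kappa_k}{1-\rho_j\rho_l}-\sum_{m=0}^{k-1}q^{k-1-2m}(\rho_j\rho_l)^m .$$

Since $\mathrm{Tr}(A_jA_l)\ge0$, it is enough to show that $J_{jl}\ge0$. For $k=1$ this is immediate. For $k\ge2$, write $\rho_j\rho_l=q^2y^2$ with $y\ge0$, and use $\rho_j^k+\rho_l^k\ge2q^ky^k$. This gives $(1-\rho_j\rho_l)J_{jl}\ge q^{k-1}P(y)$, where

$$P(y)=q^2(1+y^{2k})+2qy^k-(1-q^2)\sum_{m=1}^{k-1}y^{2m}.$$

The choice of $q$ makes $P(1)=0$. For $y=e^t$ we therefore have

$$y^{-k}P(y)=2q^2(\cosh kt-1)-(1-q^2)\sum_{m=1}^{k-1}\big[\cosh(k-2m)t-1\big].$$

Comparison of power series shows that $\cosh at-1\le(a/k)^2(\cosh kt-1)$ for $|a|\le k$. Also $\sum_{m=1}^{k-1}(k-2m)^2=k(k-1)(k-2)/3$. Hence

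$$y^{-k}P(y)\ge\frac{2(k-1)\,[\,3(k-1)-2(k-2)\,]}{3(k+1)^2}\,(\cosh kt-1)\ge0 .$$

Together with $P(0)=q^2$, this proves Eq. (25).

For optimality, take the level (11) with $\epsilon=\alpha=0$. It has two equal residues, at $\pm\lambda$ with $\lambda=\gamma/\sqrt{\gamma^2+b^2}$. Equation (26) then gives

$$(-1)^k\frac{g_k}{g_0}=\rho^k-\frac k2\,\rho^{k-1}(1-\rho^2),\qquad \rho=\frac{1-\lambda}{1+\lambda}.$$

This tends to 1 as $\lambda\to0$. It equals $-\kappa_k$ at $\lambda=1/k$, which for $k=1$ is the limit $b\to0$.

## VI. Exact results for a weakly coupled interferometer

We now ask why Eq. (2) can describe small and even clean samples, and why it fails at $\phi=\pi$. Consider any island with real Hamiltonian $H_0-\mu$, where $H_0$ has simple eigenvalues $E_j$ and eigenvectors $\psi_j$. Let its coupling to the lead be $\sqrt\eta\,W$. Side sites attached by real hopping matrices $\sqrt\eta\,V_\pm$ provide two tunnel contacts, with

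$$\Delta=\eta\big(e^{i\phi/2}V_+V_+^T+e^{-i\phi/2}V_-V_-^T\big).$$

We average over $\mu$ in an interval whose endpoints are not eigenvalues. Let $\delta$ be its length divided by the number of levels inside. To each level we assign the golden-rule conductances

$$G_{1,j}=\frac{4\pi\eta}{\delta}\,\|W^T\psi_j\|^2,\qquad G_{\pm,j}=\frac{4\pi\eta}{\delta}\,\|V_\pm^T\psi_j\|^2 .$$

*For any island and any number of channels, the conductance averaged over $\mu$ is*

$$\langle G(\phi)\rangle=\Big\langle f\big(G_{1,j},\,|G_{+,j}e^{i\phi/2}+G_{-,j}e^{-i\phi/2}|\big)\Big\rangle_j+o(\eta), \tag{27}$$

*where $\langle\cdot\rangle_j$ is the average over the levels in the interval.*

To prove this, put $\mu=E_j-\eta\epsilon$. For fixed $\epsilon\ne0$ and $\eta\to0$, only level $j$ contributes to $\eta\mathcal G$. As in Eq. (11),

$$G\to\frac{8\gamma_j^2b_j^2}{(\epsilon^2+\gamma_j^2+b_j^2)^2},\qquad \gamma_j=\|W^T\psi_j\|^2,\quad b_j=\frac{|\psi_j^T\Delta\psi_j|}{\eta} .$$

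The integral of this limit over $\epsilon$ is $4\pi f(\gamma_j,b_j)$.

If the distance $d$ from $\mu$ to the spectrum exceeds a fixed multiple of $\eta$, then $\|\mathcal G\|\le2/d$ and $G=O(\eta^2/d^2)$. Otherwise $G\le2N$. Thus $G\le\mathrm{const}/(1+\epsilon^2)$ wherever $E_j$ is the nearest level. Dominated convergence and the homogeneity of $f$ give Eq. (27).

Equation (27) reduces to the circuit formula (2) when the couplings do not fluctuate from level to level. No diffusive motion is required.

For a chaotic island with $N$ equivalent channels in the normal contact and $n$ in each superconducting contact, we use the Porter-Thomas distribution [22]. The three conductances are then independent, and are distributed as $G_1\chi_N^2/N$, $G_2\chi_n^2/n$ and $G_2\chi_n^2/n$. Put

$$x=G_{1,j},\qquad y=G_{+,j}+G_{-,j},\qquad \alpha=\frac{G_{+,j}-G_{-,j}}{y}.$$

These variables are also independent, and $\alpha$ has a density proportional to $(1-\alpha^2)^{n/2-1}$. The leading term of Eq. (27) becomes

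$$\langle G(\phi)\rangle=\Big\langle f\Big(x,\;y\sqrt{\alpha^2+c^2(1-\alpha^2)}\Big)\Big\rangle . \tag{28}$$

*For all finite $N$ and $n$, this function is positive at $\phi=\pi$ and has a strict local minimum there. If $n\ge2$, then $\langle G(\pi)\rangle/\langle G(0)\rangle\to\infty$ as $G_2/G_1\to\infty$.*

Positivity is evident. The derivative of Eq. (28) with respect to $c^2$, at $c=0$, is $\langle y^2(1-\alpha^2)\,h(y|\alpha|)\rangle$, where

$$h(z)=\frac{x^2(x^2-z^2/2)}{(x^2+z^2)^{5/2}},\qquad \int_0^zh(z')\,dz'=\frac{z(x^2+z^2/2)}{(x^2+z^2)^{3/2}}>0 .$$

Differentiation under the average is allowed because $|h|\le x^2(x^2+z^2)^{-3/2}$, a decreasing function with unit integral over $z>0$. The total weight $(1-\alpha^2)^{n/2}$ decreases to zero on $[0,1]$. An integration by parts in $\alpha$ therefore shows that the derivative is positive.

For the last statement, note that $\langle G(0)\rangle\le\langle x^2/y\rangle$, which is finite for $n\ge2$ and proportional to $G_1^2/G_2$. On the other hand, $(y/x^2)f(x,y|\alpha|)\to1/|\alpha|$ as $y/x\to\infty$. Since $\langle1/|\alpha|\rangle=\infty$, Fatou's lemma gives the claim.

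These are the two anomalies that CRL saw for $G_2\gg G_1$: a large conductance at $\pi$, with a local minimum. Their value $G_2=2$ lies outside the weak-coupling limit, so the comparison is qualitative. Finite contact transparency is already known to restore a conductance at $\pi$ in the many-channel limit [5,11–13]. Equation (28) shows how this happens for arbitrarily weak contacts with finitely many channels.

Finally, Eq. (2) is an average of levels with $\alpha=0$, for which $\overline{\lambda_j\lambda_l}=0$. Comparison with Eq. (22) gives $\overline{\mathcal T_j}=3G_2^2/(G_1^2+4G_2^2)$. At $G_1=G_2$ this equals $3/5$, close to the threshold $1/2$. A modest change in the mean transmission is therefore enough to reverse the zero-phase extremum, and this is the case in which CRL observed a reversal.

## VII. Discussion

CRL compared exact and quasi-classical line shapes for selected structures. The results above hold for every structure described by Eq. (4). The amplitude has the exact range (19), the attainable shapes are those of Eq. (13) and their limits, the zero-phase extremum is governed by Eq. (22), and the harmonics obey the optimal bounds (25).

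They also show where different regimes can disagree. Two structures with the same $G(0)$, whether clean or dirty, differ at phase $\phi$ by at most a factor $\sec^4(\phi/2)$. The sensitivity to microscopic detail can be unbounded only as $\phi\to\pi$, where CRL found the largest departure from circuit theory.

We have assumed zero temperature and voltage, a time-reversal symmetric normal region, and pair amplitudes $D\ge0$ that are independent of $\phi$. The exclusion of a period $\pi$ therefore does not conflict with the high-temperature result of Ref. [8]. Magnetic flux in the sample, or a pair potential of changing sign, can move a zero of $G$ away from $\pi$. A measured violation of Eq. (1) or Eq. (20) would thus show that one of the assumptions of the model fails. A closed formula for $\langle G(\phi)\rangle$ at finite channel number and arbitrary coupling remains an open problem.

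## References

[1] A. F. Andreev, Sov. Phys. JETP **19**, 1228 (1964); G. E. Blonder, M. Tinkham and T. M. Klapwijk, Phys. Rev. B **25**, 4515 (1982).

[2] H. Pothier *et al.*, Phys. Rev. Lett. **73**, 2488 (1994); V. T. Petrashov *et al.*, *ibid.* **74**, 5268 (1995); B. Reulet *et al.*, *ibid.* **90**, 066601 (2003).

[3] F. W. J. Hekking and Yu. V. Nazarov, Phys. Rev. Lett. **71**, 1625 (1993).

[4] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 1420 (1994).

[5] A. V. Zaitsev, Phys. Lett. A **194**, 315 (1994).

[6] C. J. Lambert, J. Phys.: Condens. Matter **5**, 707 (1993).

[7] C. J. Lambert and R. Raimondi, J. Phys.: Condens. Matter **10**, 901 (1998).

[8] B. Z. Spivak and D. E. Khmel'nitskii, JETP Lett. **35**, 412 (1982).

[9] N. R. Claughton, R. Raimondi and C. J. Lambert, *Diffusive and ballistic motion in superconducting hybrid structures*, Phys. Rev. B **53**, 9310 (1996).

[10] A. Kadigrobov *et al.*, Phys. Rev. B **52**, R8662 (1995); N. K. Allsopp *et al.*, cond-mat/9504113; H. A. Blom *et al.*, cond-mat/9706246.

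[11] C. W. J. Beenakker, J. A. Melsen and P. W. Brouwer, Phys. Rev. B **51**, 13883 (1995).

[12] M. C. Goorden, Ph. Jacquod and J. Weiss, arXiv:0712.2252.

[13] T. Engl, J. Kuipers and K. Richter, arXiv:1012.3385.

[14] B. van Heck, S. Mi and A. R. Akhmerov, Phys. Rev. B **90**, 155450 (2014).

[15] A. R. Akhmerov, *Transmission representation of the Josephson free energy beyond the short-junction limit*, arXiv:2610.18980. This work also bounds the rate of change of transmission eigenvalues with Matsubara frequency, an analogue of Eq. (14) for a different quantity and variable.

[16] C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992), which also treats Andreev reflection through a resonant level; Rev. Mod. Phys. **69**, 731 (1997).

[17] O. N. Dorokhov, Solid State Commun. **51**, 381 (1984); Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[18] C. Mahaux and H. A. Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, 1969); D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).

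[19] D. J. Bergman, Phys. Rep. **43**, 377 (1978); G. W. Milton, J. Appl. Phys. **52**, 5286 (1981).

[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), chapter II, section 6.

[21] M. J. M. de Jong and C. W. J. Beenakker, Phys. Rev. B **49**, 16070 (1994).

[22] C. E. Porter and R. G. Thomas, Phys. Rev. **104**, 483 (1956).
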